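\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{MainTheorem}{Main theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}

\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Geod}{Geod}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\LK}{LK}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\bi}{\mathbf i}

\begin{document}

\title[Local Crofton and kinematic formulas]{Local Crofton and kinematic formulas in pseudo-Riemannian space forms}
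\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Riemannian space form, the curvature measures of a set are averages of the curvature measures of its sections. We prove the same formulas in constant curvature and arbitrary signature, for every Lipschitz--Killing curvature measure, every codimension, and every differentiable polyhedron transversal to the light cone. Previously the integrand had to be the Euler characteristic, and the set a smooth domain or hypersurface subject to a curvature condition. We also prove local kinematic formulas with the classical coefficients. In these the Haar measure of the isometry group, which gives divergent integrals, is replaced by a bi-invariant distribution on a completion of the linear or affine group. The proofs rest on one observation: transversality to the light cone provides infinitesimal projective transformations that are tangent to the conormal cycle and strictly increase the dual metric.
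\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Crofton formulas}

The intrinsic volumes of a convex body $K\subset\R^n$ satisfy
\[
\int \mu_j(K\cap E)\,dE=\binom{j+k}{j}\frac{\omega_{j+k}}{\omega_j\omega_k}\,\mu_{j+k}(K).
\]
Here $E$ runs over the affine subspaces of codimension $k$, $dE$ is a suitably normalized invariant measure, and $\omega_j$ is the volume of the unit ball in $\R^j$. The formula extends to submanifolds with corners, and to the curvature measures $\Lambda_j$ which localize the $\mu_j$. Replacing $E$ by a moving body leads to the kinematic formulas. All of this has counterparts on spheres and hyperbolic spaces, see \cite{fu90,schneider}.

In indefinite signature the isotropy group is not compact, and the integrals diverge. The first formulas in Lorentzian space forms, such as \cite{birman,solanes_teufel}, avoid the divergence through geometric restrictions. Invariant generalized valuations on $\R^{p,q}$ were classified by Alesker--Faifman \cite{alesker_faifman} and Bernig--Faifman \cite{bernig_faifman}, and Faifman \cite{faifman} represented them by Crofton distributions. Bernig, Faifman and Solanes \cite{bfs1,bfs2} then constructed complex-valued curvature measures $\Lambda_j$ and intrinsic volumes $\mu_j$ on all pseudo-Riemannian manifolds. Their natural domain is the class of \emph{LC-transversal} polyhedra, those whose conormal cycle is transversal to the light cone.

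The work closest to ours is \cite{bfs3}. Let $M$ be a \emph{generalized pseudosphere}, that is a pseudosphere, a pseudo-Euclidean space or a pseudohyperbolic space, of dimension $n$ and curvature $\sigma$. Bernig, Faifman and Solanes construct an invariant distribution $\widehat m_k$ on the space $\Geod_{n-k}(M)$ of geodesic subspaces of codimension $k$. Their main theorem is the identity of generalized valuations
\begin{equation}\label{eq:bfs}
\mathrm{Cr}(\widehat m_k)=\sum_{l\geq0}\frac{\omega_{k-1}}{\omega_{k+2l-1}}\binom{-\frac k2}{l}\sigma^l\mu_{k+2l}.
\end{equation}
They show that the left hand side, evaluated at $A$, is the integral $\int\chi(A\cap E)\,d\widehat m_k(E)$ under two hypotheses. First, $A$ is an LC-transversal smooth domain or closed hypersurface. Second, a curvature condition holds along each degenerate tangent subspace of codimension $k$. Strictly convex domains are the main example. Corners, higher codimension, integrands other than $\chi$, and kinematic formulas are not covered.

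\subsection{Results}

We prove the full array of local Crofton formulas on the whole domain of the curvature measures. We write $\Lambda_j(A,f)$ for the value of $\Lambda_j(A,\cdot)$ on a smooth function $f$, so that $\mu_j(A)=\Lambda_j(A,1)$.

\begin{MainTheorem}
Let $M$ be a generalized pseudosphere of dimension $n$, curvature $\sigma$ and arbitrary signature. Let $A\subset M$ be an LC-transversal compact differentiable polyhedron, $f\in C^\infty(M)$, $1\leq k\leq n$ and $0\leq j\leq n-k$. Then $A\cap E$ is LC-transversal for $E$ in an open set of full measure, and $E\mapsto\Lambda_j(A\cap E,f)$ extends canonically to a compactly supported generalized function whose wave front set is disjoint from $-\WF(\widehat m_k)$. Its pairing with $\widehat m_k$ is
\begin{equation}\label{eq:crofton}
\int\Lambda_j(A\cap E,f)\,d\widehat m_k(E)=\sum_{l\geq0}\frac{\pi\,\omega_{j-1}\omega_{k-1}}{\omega_{j+k+2l-1}}\binom{-\frac k2}{l}\sigma^l\,\Lambda_{j+k+2l}(A,f).
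\end{equation}
\end{MainTheorem}

The extension is the limit of the integrable functions obtained by giving the metric a small imaginary part. For the Euler characteristic no extension is needed.

\begin{Corollary}\label{cor:euler}
For every LC-transversal $A$, the function $E\mapsto\chi(A\cap E)$ is integrable, its wave front set is disjoint from $\pm\WF(\widehat m_k)$, and $\int\chi(A\cap E)\,d\widehat m_k(E)$ is the value at $A$ of the right hand side of \eqref{eq:bfs}.
\end{Corollary}

Thus the curvature condition of \cite{bfs3} is superfluous. The corollary applies, for instance, to polytopes with non-degenerate faces and to closed LC-transversal submanifolds of any codimension. The remaining hypothesis cannot be dropped, see Section \ref{sec:example}.

It is natural to ask for a kinematic formula as well. Taken literally, there is none. If $A,B\subset\R^{p,q}$ are convex bodies with interior and $p,q\geq1$, the isometries $g$ with $A\cap gB\neq\emptyset$ have infinite Haar measure. We show that the classical formulas survive if one averages over a larger group. Let $G$ be the affine group if $\sigma=0$. If $\sigma\neq0$, let $G=\GL(n+1,\R)$, acting on the sphere of rays in $\R^{n+1}$, of which $M$ is an open subset. Taking graphs embeds $G$ as a dense open subset of a Grassmannian $\mathcal K$. Put
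\[
\Theta_j:=\frac{\Lambda_j}{\pi\omega_{j-1}},\qquad\text{so that }\Theta_0=\Lambda_0 .
\]

\begin{Theorem}\label{thm:kinematic}
There is an explicit distribution $\widehat\kappa$ on $\mathcal K$, invariant under left and right multiplication by the isometries of $M$, with the following property. If $A,B\subset M$ are LC-transversal, $f,f'\in C_c^\infty(M)$ and $0\leq r\leq n$, then
\begin{multline}\label{eq:kinematic}
\int\Theta_r\big(A\cap gB,\,f\cdot(f'\circ g^{-1})\big)\,d\widehat\kappa(g)\\
=\sum_{a+b=n}\ \sum_{l,m\geq0}\binom{-\frac a2}{l}\binom{-\frac b2-1}{m}\sigma^{l+m}\,\Theta_{r+a+2l}(A,f)\,\Theta_{b+2m}(B,f').
\end{multline}
The integrand is extended and paired with $\widehat\kappa$ as in the main theorem.
\end{Theorem}

The coefficients do not depend on the signature, and they are those of the Riemannian kinematic formula. The distribution $\widehat\kappa$ is not supported on the isometry group, and we make no claim about regularizations of the Haar integral. Finally, for $\sigma\neq0$ both formulas hold for polyhedra that cross the ideal boundary of $M$ in general position (Theorem \ref{thm:general}).

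The idea of viewing $\widehat m_k$ as a boundary value of measures attached to complex metrics is due to \cite{bfs3}. We apply it to the curvature measures and to the integrands too. The main new point is Lemma \ref{lem:escape}, from which all wave front conditions follow. Averages over non-orthogonal maps occur in the integral geometry of convex cones in \cite{alw}. Volumes of sets crossing the ideal boundary were defined by Cho and Kim \cite{cho_kim} for hyperbolic space, and by Zhang \cite{zhang} for anti-de Sitter space.

\subsection{Plan of the paper}

Section \ref{sec:prelim} fixes the model and lists the results we use. In Section \ref{sec:currents} we represent Crofton and kinematic integrals by currents, and in Section \ref{sec:wf} we estimate their wave fronts. Section \ref{sec:construction} proves the formulas for complex metrics and constructs their boundary values. Section \ref{sec:proofs} contains the passage to the limit and a counterexample.

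\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We put $\omega_j=\pi^{j/2}/\Gamma(\frac j2+1)$, so that $\omega_{-1}=1/\pi$. Let $n=p+q\geq1$ and $V=\R^{n+1}$, with coordinates $x_0,\dots,x_n$. Determinants of quadratic forms are taken in orthonormal bases for the standard Euclidean structure. The annihilator of $x\in V$ is $x^\perp\subset V^*$. A quadratic form $Z$ on $V^*$ has the adjugate form $a_Z(x)=|x|^2\det(Z|_{x^\perp})$ on $V$.

Let $s_i=1$ for $1\leq i\leq p$ and $s_i=-1$ for $p<i\leq n$, and set
\[
C(\xi)=\sigma\xi_0^2+\sum_{i=1}^n s_i\xi_i^2,\qquad\text{so that}\qquad a_C(x)=(-1)^q\Big(x_0^2+\sigma\sum_{i=1}^n s_ix_i^2\Big).
\]
The generalized pseudosphere of signature $(p,q)$ and curvature $\sigma$ is $M=\{a_C=(-1)^q\}$ if $\sigma\neq0$, and $M=\{x_0=1\}$ if $\sigma=0$. In both cases $T_x^*M=x^\perp$, and the dual metric is $C|_{x^\perp}$.

If $\sigma\neq0$, let $\Sp\supset M$ be the sphere of rays in $V$. If $\sigma=0$, let $\Sp=M$. The cosphere bundle $\pi:\p\to\Sp$ consists of the pairs of rays $(x,\xi)$ with $\xi(x)=0$, and $\LC=\{C(\xi)=0\}\subset\p$ is the light cone.

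The group $G$ consists of the elements of $\GL(V)$ that act trivially on $\ker C\subset V^*$. It is transitive on $\p$ and contains the isometries of $M$. We regard $T\in\mathfrak g$ as an endomorphism of $V^*$, and write $\underline T$ for the vector field it induces on a $G$-manifold. The cone
\[
\mathfrak g_+:=\{T\in\mathfrak g:\ C(T\eta,\eta)>0\text{ for all }\eta\in V^*\setminus\ker C\}
\]
is non-empty, as it contains the diagonal matrix of signs of $C$.

As in \cite{bfs3}, geodesic subspaces are parametrized by linear ones:
\[
\Geod_{n-k}(M)=\{F\in\Gr_k(V^*):F\cap\ker C=0\},\qquad E=\{x\in\Sp:F\subset x^\perp\}.
\]
Let $\widetilde V=V\oplus V$ if $\sigma\neq0$, and $\widetilde V=\{(x,y)\in V\oplus V:x_0=y_0\}$ if $\sigma=0$. A form $Z$ on $V^*/\ker C$ induces the form $\widetilde Z=Z\oplus Z$ on $\widetilde V^*$. Let $\mathcal K$ be the manifold of subspaces $F\subset\widetilde V^*$ of codimension $n+1$ with $F\cap\ker\widetilde C=0$. We identify $g\in G$ with the annihilator of its graph $\{(gy,y)\}$. Then $G\subset\mathcal K$ is open and of full measure, and the action of $G\times G$ on $\mathcal K$ extends left and right multiplication. On any Grassmannian, $dF$ is the rotation invariant probability measure.

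\subsection{Polyhedra and smooth curvature measures}

A compact set $A\subset\Sp$ is a \emph{differentiable polyhedron}, written $A\in\mathcal P(\Sp)$, if each of its points has a chart in which $A$ is a relatively open piece of a convex polyhedral cone. We attach two oriented chains to $A$. The first is the $n$-chain $[A]$, stratified by the open faces $D$ of $A$. It vanishes if $\dim A<n$. The second is the conormal cycle $\nc(A)\subset\p$. In a chart, its strata are the sets $D\times\p_+(N_{D'})$, where $D\subset\overline{D'}$ are open faces and $N_{D'}$ is the relative interior of the normal cone of $D'$. In suitable local coordinates, each chain is invariant under translations along a given stratum $S$. Hence:
\begin{equation}\label{eq:flow}
\parbox{0.85\textwidth}{every $v\in T_zS$ extends to a vector field near $z$ whose flow preserves the chain.}
\end{equation}
A polyhedron $A\subset M$ is \emph{LC-transversal} if every stratum of $\nc(A)$ is transversal to $\LC$.

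Forms $\phi\in\Omega^n(\Sp)$ and $\psi\in\Omega^{n-1}(\p)$ define the smooth curvature measure $\Phi=[\phi,\psi]$, given by $\Phi(A,f)=\int_{[A]}f\phi+\int_{\nc(A)}\pi^*f\,\psi$. We use three classical facts about the Riemannian curvature measures $\Lambda_j$, for which see \cite{fu90,fu_wannerer,schneider}.
\begin{enumerate}
\item[(R1)] On the round sphere and on Euclidean space, the invariant smooth curvature measures are spanned by $\Lambda_0,\dots,\Lambda_n$. They are determined by their total masses on great subspheres, respectively on convex polytopes. On the unit sphere, $\Theta_j(S^d,1)=2\binom{d/2}{e}$ if $d-j=2e\geq0$, and it vanishes otherwise.
\item[(R2)] In constant curvature $\varkappa$ one has $\Lambda_j=\sum_l c_{j,l}\varkappa^lK_{j+2l}$ with universal constants. Here $K_n$ is the volume, and for $r<n$ the form defining $K_r$ gives the $(n-1-r)$-th elementary symmetric function of the principal curvatures of a smooth boundary.
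\item[(R3)] The $\Lambda_j$ are preserved by isometric embeddings. Away from the boundary of a $d$-dimensional submanifold $R$, one has $\Lambda_j(R,\cdot)=\LK_j\vol_R$. The function $\LK_j$ is a universal polynomial in the inverse metric and the curvature of $R$. It is homogeneous of degree $(j-d)/2$ in the metric, and vanishes unless $d-j$ is even and non-negative.
\end{enumerate}

\subsection{Wave fronts}

For a closed cone $\Gamma$ in a cotangent bundle with the zero section removed, $\mathcal D'_\Gamma$ denotes the generalized sections with wave front set in $\Gamma$, with H\"ormander's notion of convergence. Pull-back by a submersion and proper push-forward are sequentially continuous, and act on the cones in the usual way. So is the product $\mathcal D'_{\Gamma_1}\times\mathcal D'_{\Gamma_2}\to\mathcal D'_{\Gamma_1\cup\Gamma_2\cup(\Gamma_1+\Gamma_2)}$, provided that $\Gamma_1\cap-\Gamma_2=\emptyset$. See \cite[Section 8.2]{hoermander} and \cite[Section 2.4]{alesker_bernig}. If a current is invariant under the flow of a vector field, its wave front set annihilates that field.

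\subsection{Curvature measures on pseudo-Riemannian manifolds}

A generalized curvature measure is a pair $[\phi,\psi]$ of generalized forms. If $\phi$ is smooth and $\WF(\psi)\subset N^*\LC$, it can be evaluated at $(A,f)$ whenever $A$ is LC-transversal over the support of $f$, by pairing the forms with the chains of $A$. The $\Lambda_j$ of \cite{bfs1} are of this kind. We need the following properties.
\begin{enumerate}
\item[(P1)] The value $\Lambda_j(A,f)$ does not change when $M$ is embedded isometrically in a larger pseudo-Riemannian manifold \cite[Theorem D]{bfs1}.
\item[(P2)] Away from the boundary of a pseudo-Riemannian submanifold $R$ of negative index $q'$, one has $\Lambda_j(R,\cdot)=\bi^{q'}\LK_j\vol_R$ \cite[Theorems B and D]{bfs1}.
\item[(P3)] On a connected generalized pseudosphere, the isometry invariant generalized curvature measures are spanned by the $\Lambda_j$ and their complex conjugates \cite[Theorem C]{bfs2}.
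\end{enumerate}

\section{Crofton and kinematic integrals as currents}\label{sec:currents}

Let $A,B\in\mathcal P(\Sp)$, let $f,f'\in C^\infty(\Sp)$, and let $\Phi=[\phi,\psi]$ be a smooth curvature measure. We treat two settings in parallel. Each has a group $H$, a cone $\mathfrak h_+$, a parameter space $\mathcal G$, a moving set $B'$, and an integrand $u_\Phi$:
\[
\begin{array}{l|c|c|c|c|c}
 & H & \mathfrak h_+ & \mathcal G & B' & u_\Phi\\ \hline
\text{Crofton} & G & \mathfrak g_+ & \Geod_{n-k}(M) & E & \Phi(A\cap E,f)\\
\text{kinematic} & G\times G & \mathfrak g_+\times\mathfrak g_+ & \mathcal K & gB & \Phi(A\cap gB,f\cdot(f'\circ g^{-1}))
\end{array}
\]
In the Crofton setting, let $X$ be $\Sp$ or $\p$, let $\mathcal N\subset X$ be the corresponding chain of $A$, and let $b=f$. In the kinematic setting, let $X$ be a product of two such spaces, let $\mathcal N$ be the product of the corresponding chains of $A$ and $B$, and let $b=f\otimes f'$. In either case $H$ is transitive on $X$. Let $(Y,\alpha)$ be $(\Sp,\phi)$ or $(\p,\psi)$, with $H$ acting on $Y$ through its first factor. Currents on $X\times Y\times\mathcal G$ are twisted by the orientation bundle of $\mathcal G$.

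\begin{Proposition}\label{prop:currents}
The function $u_\Phi$ is defined almost everywhere, is integrable, and has compact support. It is a finite sum of terms
\begin{equation}\label{eq:term}
(\pi_{\mathcal G})_*\big(\mathcal T\wedge\pi_X^*b\wedge\pi_Y^*\alpha\big).
\end{equation}
Here $\mathcal T$ is a compactly supported current of finite mass, given by integration over $\mathcal I\cap\pi_X^{-1}\mathcal N$, and $\mathcal I\subset X\times Y\times\mathcal G$ is an $H$-invariant submanifold independent of $A$, $B$ and $\Phi$. For a smooth measure $\nu$ on $\mathcal G$, the integral $\int u_\Phi\,d\nu$ is a smooth curvature measure as a function of $(A,f)$, and in the kinematic setting also as a function of $(B,f')$.
\end{Proposition}

\begin{proof}
By Sard's theorem, the faces of $A$ are transversal to those of $B'$ for almost every parameter. Then $A\cap B'$ is a polyhedron whose normal cones are the sums of those of $A$ and $B'$. Thus $[A\cap B']=[A]\cap[B']$, and $\nc(A\cap B')$ is the sum of three chains (see \cite{fu90} and \cite[Section 9]{alesker_bernig}). These are $\nc(A)\cap\pi^{-1}[B']$, $\pi^{-1}[A]\cap\nc(B')$, and, with a sign depending only on $n$, the image of the oriented fiber product $\nc(A)\times_\Sp\nc(B')\times(0,1)$ under $(x,\xi,\eta,t)\mapsto(x,(1-t)\xi+t\eta)$.

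In the Crofton setting $[E]=0$. The two remaining chains correspond to
\begin{align*}
\mathcal I_1&=\{(x,\xi;\,x,\zeta;\,F):F\subset x^\perp,\ \xi\notin F,\ \zeta\in\R_+\xi+(F\setminus0)\},\\
\mathcal I_2&=\{(x;\,x,\zeta;\,F):\zeta\in F\subset x^\perp\}.
\end{align*}
In the kinematic setting we use the following four manifolds, in all of which $g\in G$ and $gy=x$:
\begin{gather*}
\mathcal I_1=\{(x,\xi,y,\eta;\,x,\zeta;\,g):g\eta\neq\pm\xi,\ \zeta\in\R_+\xi+\R_+g\eta\},\\
\mathcal I_2=\{(x,\xi,y;\,x,\xi;\,g)\},\quad
\mathcal I_3=\{(x,y,\eta;\,x,g\eta;\,g)\},\quad
\mathcal I_4=\{(x,y;\,x;\,g)\}.
\end{gather*}
For a fixed parameter, each $\mathcal I_i$ is an open subset of a fiber product. We orient it as such, with the sign needed in the intersection formula. These orientations vary continuously with the parameter. For almost every parameter, the slices of $\mathcal I_i\cap\pi_X^{-1}\mathcal N$ then project to the oriented chains listed above.

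Since $H$ is transitive on $X$, local sections of $H\to X$ trivialize $\mathcal I_i\to X$, and they do so by diffeomorphisms of the ambient bundle $X\times Y\times\mathcal G\to X$. The fiber of $\mathcal I_i$ is a relatively compact semialgebraic manifold, so it has finite volume. Therefore $\mathcal T$ has finite mass and compact support. The coarea formula gives the integrability of $u_\Phi$ and the representation \eqref{eq:term}. Integrating $\pi_Y^*\alpha\wedge\nu$ over the fibers of $\mathcal I_i\to X$ gives a smooth form on $X$, which proves the last assertion.
\end{proof}

\section{The wave front of LC-transversal polyhedra}\label{sec:wf}

\begin{Definition}
A polyhedron $A\in\mathcal P(\Sp)$ is \emph{transversal to the absolute} if the following holds at each point of each stratum $S$ of $\nc(A)$: those of the functions $a_C(x)$ and $C(\xi)$ that vanish at the point have linearly independent differentials on $S$.
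\end{Definition}

Since $a_C$ has no zeros on $M$, for $A\subset M$ this is exactly LC-transversality. For $\sigma\neq0$ the condition also holds for every polytope in $\Sp$ whose faces span non-degenerate subspaces of $V$.

\begin{Lemma}\label{lem:escape}
Let $A$ be transversal to the absolute, and let $z$ lie in a stratum $S$ of $\nc(A)$ or of $A$. Then there is $T\in\mathfrak g_+$ with $\underline T(z)\in T_zS$.
\end{Lemma}

\begin{proof}
For an $n$-dimensional face of $A$, any $T\in\mathfrak g_+$ will do. A point $x$ of any other face $D$ lies under a point of $\nc(A)$, whose stratum projects into $D$. So we may assume $z=(x,\xi)\in\nc(A)$. Put $W=x^\perp$ and $q_T(\eta)=C(T\eta,\eta)$.

The form $C|_W$ is non-degenerate unless $a_C(x)=0$. In that case $\sigma\neq0$, the radical of $C|_W$ is spanned by the covector $\ell$ with $C(\ell,\cdot)=x$, and $da_C$ is a multiple of $\ell(dx)$. As $\xi(dx)$ vanishes on $S$, the hypothesis forces $\xi\notin\R\ell$.

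At a zero of $C(\xi)$, the derivative of this function along $\underline T$ is $2q_T(\xi)$. At a zero of $a_C(x)$, its derivative is $-2\det C\cdot q_T(\ell)$. By the hypothesis and the transitivity of $G$ on $\p$, there is $T\in\mathfrak g$ with $\underline T(z)\in T_zS$ such that $q_T(\xi)>0$ if $C(\xi)=0$, and $q_T(\ell)>0$ if $a_C(x)=0$.

We now modify $T$ without changing $\underline T(z)$. Every endomorphism of $W$ that preserves $\R\xi$ extends to an element of $\mathfrak g$ whose vector field vanishes at $z$. If $C(\xi)\neq0$, we add a multiple of the identity of $W$ to get $q_T(\xi)>0$. This does not affect $q_T(\ell)$.

Next, adding $\eta\mapsto\lambda(\eta)w$, where $w\in W$ and $\lambda(\xi)=0$, changes $q_T|_W$ by the product $\lambda\cdot C(w,\cdot)$. The second factor is an arbitrary functional vanishing on the radical. Take a basis of $W$ that contains $\xi$ and, if there is a radical, $\ell$. These products span all quadratic monomials except the squares of the coordinates dual to $\xi$ and $\ell$, whose coefficients are already positive. We can therefore make $q_T|_W$ diagonal with positive entries.

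If $\sigma=0$, then $V^*=W\oplus\ker C$ and so $T\in\mathfrak g_+$. If $\sigma\neq0$, the map $\eta\mapsto\eta(x)C^{-1}x$ vanishes on $W$ and contributes $\eta(x)^2$ to $q_T$. Adding a large multiple of it gives $T\in\mathfrak g_+$.
\end{proof}

\begin{Definition}
A closed cone $\Gamma$ of non-zero covectors on an $H$-manifold is \emph{negative} if $\theta(\underline T)<0$ for all $\theta\in\Gamma$ and $T\in\mathfrak h_+$.
\end{Definition}

A finite union of negative cones is negative.

\begin{Proposition}\label{prop:wf}
Let $A$ and $B$ be transversal to the absolute. Let $\Phi_\epsilon=[\phi_\epsilon,\psi_\epsilon]$ be smooth curvature measures such that, as $\epsilon\to0^+$, each of the two forms converges in $\mathcal D'_\Gamma$ for a negative cone $\Gamma$.
\begin{enumerate}
\item[i)] $\Phi_\epsilon(A,f)$ converges to the pairing of the limit forms with the chains of $A$.
\item[ii)] $u_{\Phi_\epsilon}$ converges in $\mathcal D'_{\Gamma_0}(\mathcal G)$, where $\Gamma_0$ is a closed cone such that $-\Gamma_0$ is disjoint from every negative cone. The limit depends only on the limit forms.
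\end{enumerate}
\end{Proposition}

\begin{proof}
i) By \eqref{eq:flow}, the wave front set of a chain of $A$ is conormal to the strata. By Lemma \ref{lem:escape}, each of its elements annihilates $\underline T$ for some $T\in\mathfrak g_+$. It is therefore disjoint from $-\Gamma$, and the continuity of the product applies.

ii) Consider one term \eqref{eq:term} and a point $w$ in the support of $\mathcal T$. Let $S$ be the stratum of $\mathcal N$ through $z=\pi_X(w)$. Lemma \ref{lem:escape}, applied to each factor, gives $T\in\mathfrak h_+$ with $\underline T(z)\in T_zS$.

\emph{Claim.} Every element of $\WF_w(\mathcal T)$ annihilates $\underline T(w)$.

By \eqref{eq:flow}, $\underline T(z)$ extends to a local vector field $v$ on $X$ whose flow preserves $\mathcal N$. Since $H$ is transitive on $X$, we can write $v(z')=\underline{T(z')}(z')$, where $T(z')\in\mathfrak h$ depends smoothly on $z'$ and $T(z)=T$. The vector field $w'\mapsto\underline{T(\pi_Xw')}(w')$ on $X\times Y\times\mathcal G$ projects to $v$, and its flow moves each point inside its $H$-orbit. So this flow preserves $\mathcal I$ and $\pi_X^{-1}\mathcal N$ with their orientations, and hence it preserves $\mathcal T$. The claim follows.

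Every element of $\pi_Y^*\Gamma$ at $w$ is strictly negative on $\underline T(w)$. Thus $\WF(\mathcal T)\cap-\pi_Y^*\Gamma=\emptyset$. The products $\mathcal T\wedge\pi_X^*b\wedge\pi_Y^*\alpha_\epsilon$ converge, and so do their push-forwards. The latter converge in $\mathcal D'_{\Gamma_0}$, where $\Gamma_0$ consists of the $\theta\neq0$ such that
\[
\pi_{\mathcal G}^*\theta\in\big(\WF_w(\mathcal T)\cup0\big)+\big(\pi_Y^*\Gamma\cup0\big)
\]
at some point $w$ of the support of $\mathcal T$. With $T$ chosen for this $w$, we get $\theta(\underline T)\leq0$. Hence $-\theta$ belongs to no negative cone. Finally, take the union of the cones $\Gamma_0$ over the finitely many terms.
\end{proof}

The limit in ii) extends the function that one expects.

\begin{Lemma}\label{lem:generic}
In Proposition \ref{prop:wf}, assume that $A\subset M$. The parameters for which $B'$ is transversal to $A$ and $A\cap B'$ is LC-transversal form an open set of full measure. On this set $u_{\Phi_\epsilon}$ converges locally uniformly.
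\end{Lemma}

\begin{proof}
Over the open set of parameters for which $B'$ is transversal to $A$, a stratum of $\nc(A\cap B')$ locally sweeps out a manifold $\mathcal S\subset\p\times\mathcal G$. At a point of $\mathcal S$ over $(x,\zeta)\in\LC$, write $\zeta=\xi+\eta$ with $\xi$ conormal to $A$ and $\eta$ conormal to $B'$. Apply Lemma \ref{lem:escape} to $z=(x,\xi)$, or to $z=x$ if $\xi=0$. Choose a curve $g_t\in G$ with $g_0=1$ and $\dot g_0=T$ that keeps $z$ in its stratum. Then $g_t(x,\zeta)$, together with the parameter of $g_tB'$, is a curve in $\mathcal S$. Along it $C(\zeta)$ has derivative $2C(T\zeta,\zeta)>0$. So $\mathcal S\to\p$ is transversal to $\LC$, and by Sard's theorem almost every slice is transversal as well.

Near a good parameter, $A\cap B'$ is locally a fixed cone in charts that depend smoothly on the parameter. This gives openness. It also shows that, along a convergent sequence of parameters, the chains of $A\cap B'$ converge in $\mathcal D'_{\Gamma'}$, for any closed conic neighborhood $\Gamma'$ of the conormals to the limiting strata. We may take $\Gamma'$ disjoint from $-\Gamma$. The joint sequential continuity of the product then gives locally uniform convergence.
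\end{proof}

\section{Construction of the invariant distributions}\label{sec:construction}

\subsection{Holomorphic families}

Let $\mathcal U$ be the set of complex quadratic forms $Z$ on $V^*/\ker C$ for which $\Re Z$ is positive definite or $\Im Z$ is negative definite. We also view them as forms on $V^*$. Being the union of two intersecting open convex sets, $\mathcal U$ is simply connected. A holomorphic function on $\mathcal U$ is determined by its values on the set $\mathcal U_+$ of real positive definite forms.

If $L\subset V^*$ is a real subspace with $L\cap\ker C=0$, then $Z|_L$ is non-degenerate, because $Z(v,\bar v)\neq0$ for non-zero $v\in L\otimes\mathbb C$. Let
\[
\delta_Z(L):=\det(Z|_L)^{1/2}
\]
be the holomorphic branch that is positive on $\mathcal U_+$. We define $\delta_{\widetilde Z}$ on subspaces of $\widetilde V^*$ in the same way. If $C|_L$ is non-degenerate of negative index $q'$, then $\delta_Z(L)\to\bi^{-q'}|\det C|_L|^{1/2}$ as $Z\to C$ with $\Im Z<0$.

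For $Z\in\mathcal U_+$, let $h_Z$ be the Riemannian metric on $\Sp$ whose dual at the ray of $x$ is $a_Z(x)Z|_{x^\perp}$. If $\sigma\neq0$, this is the round metric of the ellipsoid $\{Z^{-1}(x)=1\}$ divided by $\det Z$. If $\sigma=0$, it is Euclidean, and it is a limit of metrics of the former kind. In both cases the curvature is $\det Z$. By (R2), the curvature measures of $h_Z$ are
\begin{equation}\label{eq:forms}
\begin{gathered}
L_j^Z=\sum_l c_{j,l}(\det Z)^lK^Z_{j+2l},\qquad K_n^Z=\big[\delta_Z(x^\perp)^{-n-1}\vol,\,0\big],\\
K_r^Z=\big[0,\ \delta_Z(x^\perp)^{-r-1}\,\delta_Z(\R\xi)^{r-n}\,\beta_r^Z\big]\qquad(r<n).
\end{gathered}
\end{equation}
Here $|x|=|\xi|=1$, $\vol$ is the volume form of the standard sphere, and $\beta_r^Z$ is a constant multiple of $\det(x,Z\xi,dx,\dots,dx,Zd\xi,\dots,Zd\xi)$, with $r$ entries $dx$. Indeed, on the ellipsoid $K_r$ is given by $(\det Z)^{-1/2}$ times the same determinant, formed from the unit vectors $Z^{-1}(x)^{-1/2}x$ and $Z(\xi)^{-1/2}Z\xi$. One then substitutes $Z^{-1}(x)=a_Z(x)/\det Z$ and rescales the metric. The flat case follows by letting $\det Z\to0$.

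Since $\beta_r^Z$ is polynomial in $Z$, formula \eqref{eq:forms} defines smooth forms that are holomorphic in $Z\in\mathcal U$. We set
\begin{gather*}
\Lambda_j^Z:=\bi^{-qj}L_j^Z,\qquad \Theta_j^Z:=\frac{\Lambda_j^Z}{\pi\omega_{j-1}},\qquad \sigma_Z:=(-1)^q\det Z,\\
\widehat m_k^Z:=\pi\omega_{k-1}\,\bi^{-qk}\,\delta_Z(F)^{-n-1}\,dF.
\end{gather*}
For $\sigma\neq0$ we define on $\mathcal K$
\[
\widehat\kappa^Z:=2\,\bi^{-qn}\,\delta_Z(V^*)^{n+2}\,\delta_{\widetilde Z}(F)^{-2n-2}\,dF.
\]
For $\sigma=0$ we define
\[
\nu^Z:=\pi\omega_{n-1}\,\bi^{-qn}\,\delta_Z(\{\xi_0=0\})^{n}\,\delta_{\widetilde Z}(F)^{-2n-1}\,dF,\qquad
\widehat\kappa^Z:=\sum_{s=1}^{n+1}\gamma_s\,(\rho_s)_*\nu^Z .
\]
Here $\rho_s:\mathcal K\to\mathcal K$ is right multiplication by the dilation of $M=\R^n$ with ratio $s$. The constants $\gamma_s$ solve the Vandermonde system
\begin{equation}\label{eq:vandermonde}
\sum_s\gamma_ss^b=\big(\pi^2\omega_{n-b-1}\omega_{b-1}\big)^{-1},\qquad 0\leq b\leq n.
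\end{equation}

\begin{Proposition}\label{prop:complex}
For all $Z\in\mathcal U$ and all $A,B\in\mathcal P(\Sp)$, formulas \eqref{eq:crofton} and \eqref{eq:kinematic} hold with $\Lambda_j^Z,\Theta_j^Z,\sigma_Z,\widehat m_k^Z,\widehat\kappa^Z$ in place of $\Lambda_j,\Theta_j,\sigma,\widehat m_k,\widehat\kappa$. The integrals converge absolutely. Moreover, $\Lambda_0^Z(A,1)=\chi(A)$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:currents}, both sides are holomorphic in $Z$, so we may assume $Z\in\mathcal U_+$. The last assertion is then the Gauss--Bonnet theorem. The powers of $\bi$ on the two sides match, and we may omit them. By Proposition \ref{prop:currents} and (R1), each side is a linear combination of the $L_i^Z(A,f)$, respectively of the products $L^Z_i(A,f)L^Z_{i'}(B,f')$. Hence we may also take $f=f'=1$, and we drop these functions from the notation.

Let $\sigma\neq0$. For a positive definite form $Z$ on an $N$-dimensional space, the $\OO(Z)$-invariant probability measure on the $k$-dimensional subspaces is $(\det Z)^{k/2}\delta_Z(F)^{-N}dF$. After rescaling to the unit sphere, \eqref{eq:crofton} therefore says that
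\begin{equation}\label{eq:sphere}
\int\Theta_j(A\cap E)\,dE=\sum_l\binom{-\frac k2}{l}\Theta_{j+k+2l}(A),
\end{equation}
where $dE$ is the invariant probability measure. For $A=S^d$ both sides vanish unless $d-j-k=2e\geq0$. In that case \eqref{eq:sphere} is Vandermonde's identity $\binom{(d-k)/2}{e}=\sum_l\binom{-k/2}{l}\binom{d/2}{e-l}$. By (R1) this proves \eqref{eq:crofton}. The case $\sigma=0$ follows by letting $\det Z\to0$.

For $\sigma\neq0$, the same rescaling turns $\widehat\kappa^Z$ into twice the $\OO(\widetilde Z)$-invariant probability measure on $\mathcal K$. By (R1) it suffices to take $B=S^d$. Then $gB$ is a uniformly distributed great $d$-sphere, so the left hand side of \eqref{eq:kinematic} is twice the right hand side of \eqref{eq:sphere} with $j=r$ and $k=n-d$. On the other hand, if $d-b=2e\geq0$, then
\[
\sum_m\binom{-\frac b2-1}{m}\Theta_{b+2m}(S^d)=2\binom{e-1}{e}.
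\]
This equals $2$ for $b=d$ and $0$ for $b<d$, and the sum vanishes for all other $b$. So \eqref{eq:kinematic} holds.

Let $\sigma=0$. By (R1) we may take $A$ and $B$ to be convex polytopes. Since $h_{\widetilde Z}$ is $h_Z\oplus h_Z$ divided by $\delta_Z(\{\xi_0=0\})^2$, the measure $\nu^Z$ is the Crofton measure of $\mu_n$ for the metric $h_Z\oplus h_Z$ on $\R^n\times\R^n$. The intersection of $A\times B$ with the graph of $g$ is homeomorphic to $A\cap gB$. Hence
\[
\int\chi(A\cap gB)\,d\nu^Z(g)=\mu_n(A\times B)=\sum_{a+b=n}\mu_a(A)\mu_b(B).
\]
Replace $A$ by $A\cap E$ and integrate over the $E$ of codimension $r$. Fubini's theorem and \eqref{eq:crofton} give
\[
\int\Theta_r(A\cap gB)\,d\nu^Z(g)=\sum_{a+b=n}\pi^2\omega_{a-1}\omega_{b-1}\,\Theta_{r+a}(A)\,\Theta_b(B).
\]
Applying this to the dilates $sB$ and using \eqref{eq:vandermonde}, we obtain \eqref{eq:kinematic}.
\end{proof}

\subsection{Boundary values}

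Fix a real positive definite form $P$ on $V^*/\ker C$, and put $Z_\epsilon=C-\bi\epsilon P\in\mathcal U$ for $\epsilon>0$.

\begin{Lemma}\label{lem:fresnel}
Let $Y$ be a $G$-manifold, and let $L_1,\dots,L_N\subset Y\times V^*$ be non-zero $G$-invariant subbundles whose fibers meet $\ker C$ trivially. Then $\prod_i\delta_{Z_\epsilon}(L_i)^{-1}$ converges in $\mathcal D'_\Gamma(Y)$ for a negative cone $\Gamma$, and the limit is independent of $P$. The same holds with $G\times G,\widetilde V,\widetilde C,\widetilde Z_\epsilon$ in place of $G,V,C,Z_\epsilon$.
\end{Lemma}

\begin{proof}
On the total space of $\mathcal L=\bigoplus L_i$, put $\varphi=-\sum C(\eta_i)$ and $\varrho=\sum P(\eta_i)$. Up to a constant factor, our function is the Gaussian integral
\[
y\mapsto\int_{\mathcal L_y}e^{\bi\varphi-\epsilon\varrho}\,d\eta .
\]
For $T\in\mathfrak g_+$ and $\eta\neq0$ we have $\underline T\varphi=-2\sum C(T\eta_i,\eta_i)<0$. In particular $d\varphi\neq0$ off the zero section.

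The part of the integral near $\eta=0$ converges in $C^\infty(Y)$. In the remaining part, substitute $\eta=\vartheta/|\vartheta|^{1/2}$, which makes $\varphi$ and $\varrho$ homogeneous of degree one. We obtain an oscillatory integral with phase $\varphi$ in the sense of \cite[Theorem 7.8.2]{hoermander}. Its amplitude is a cutoff times $\frac12|\vartheta|^{-\operatorname{rk}\mathcal L/2}e^{-\epsilon\varrho}$. This converges in the symbol space $S^0$ to a limit independent of $P$.

By \cite[Theorem 8.1.9]{hoermander}, for every amplitude in $S^0$ the oscillatory integral has wave front set in
\[
\Gamma=\{d_y\varphi:\ \eta\neq0,\ d_\eta\varphi=0\}.
\]
At such points $d_y\varphi(\underline T)=\underline T\varphi<0$, so $\Gamma$ is negative. Each seminorm of $\mathcal D'_\Gamma$ thus defines a finite, lower semicontinuous seminorm on the Fr\'echet space $S^0$. By Baire's theorem this seminorm is continuous, which gives convergence in $\mathcal D'_\Gamma$. The proof for $G\times G$ is identical.
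\end{proof}

By the lemma, the forms \eqref{eq:forms} and the measures $\widehat m_k^{Z_\epsilon}$ and $\widehat\kappa^{Z_\epsilon}$ converge with wave fronts in negative cones. For $\sigma=0$ we use here that $\rho_s$ preserves negativity, because conjugation by a dilation preserves $\mathfrak g_+$. We denote the limits by
\[
\Psi_j:=\lim_{\epsilon\to0^+}\Lambda_j^{Z_\epsilon},\qquad
\widehat m_k:=\lim_{\epsilon\to0^+}\widehat m_k^{Z_\epsilon},\qquad
\widehat\kappa:=\lim_{\epsilon\to0^+}\widehat\kappa^{Z_\epsilon}.
\]
An isometry $\gamma$ of $M$ has determinant $\pm1$ on $V$. It carries the objects attached to $Z$ to those attached to $\gamma Z$: this is clear on $\mathcal U_+$, and follows on $\mathcal U$ by continuation. Since $\gamma Z_\epsilon=C-\bi\epsilon\,\gamma P$ and the limits do not depend on $P$, the three limits are invariant. The same argument shows that $\widehat\kappa$ is invariant on both sides.

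\begin{Remark}
The distribution $\widehat m_k$ is the one constructed in \cite{bfs3}. For $\sigma=\pm1$, the measure $m_k^\zeta$ of that paper is the analytic continuation of the invariant probability measure of $Q_\zeta=C^{-1}+2\zeta|\cdot|^2$. It therefore equals $\delta_Z(V^*)^k\delta_Z(F)^{-n-1}dF$ with $Z=Q_\zeta^{-1}$. For $\zeta=\bi\epsilon$, this $Z$ is a positive multiple of $C-2\bi\epsilon|\cdot|^2$, and $\delta_Z(V^*)\to\bi^{-q}/\sqrt{\sigma^{-1}}$. Now apply \cite[Proposition 5.13]{bfs3}. Other $\sigma\neq0$ follow by rescaling $x_0$. For $\sigma=0$, Jacobi's identity for complementary minors turns our formula into $\pi\omega_{k-1}\check m_k$ in the notation of \cite{bfs3}.
\end{Remark}

\subsection{Identification of the curvature measures}

\begin{Proposition}\label{prop:identification}
If $A\subset M$ is LC-transversal, then $\Psi_j(A,f)=\Lambda_j(A,f)$.
\end{Proposition}

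\begin{proof}
We first reduce to $p,q\geq2$. Replace $V$ by $V\oplus\R^{2,2}$. This embeds $M$ isometrically in a generalized pseudosphere $M'$ of signature $(p+2,q+2)$. The polyhedron $A$ remains LC-transversal: at a null conormal with a non-zero component in the new directions one varies that component, and at the other null conormals one uses the hypothesis. For positive definite $Z$ and $Z_0$, the metric $h_{Z\oplus Z_0}$ restricts to $h_Z/\det Z_0$ on $\Sp$. By (R3) and analytic continuation,
\[
L_j^{Z\oplus Z_0}(A,f)=(\det Z_0)^{-j/2}L_j^Z(A,f).
\]
In the limit $(\det Z_0)^{1/2}\to\bi^{-2}$, so $\Psi_j(A,f)$ is the same in $M$ and in $M'$. By (P1), so is $\Lambda_j(A,f)$.

Now let $p,q\geq2$, so that $M$ is connected. Over $M$ the factor $\delta_{Z_\epsilon}(x^\perp)^{-1}$ converges smoothly. Hence $\Psi_j|_M$ has a smooth interior term, and its other form has wave front set in $N^*\LC$. By (P3),
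\begin{equation}\label{eq:difference}
\Psi_j-\Lambda_j=\sum_r\big(a_r\Re\Lambda_r+b_r\Im\Lambda_r\big)
\end{equation}
on $M$, for some complex constants $a_r,b_r$.

Let $R\subset M$ be a pseudo-Riemannian submanifold of dimension $d$ and negative index $q'$, and let $f$ be supported away from $\partial R$. By (R3),
\[
L_j^Z(R,f)=\int_Rf\,\LK_j(h_Z|_R)\vol_{h_Z|_R}
\]
for $Z\in\mathcal U_+$. This identity continues to $\mathcal U$. Indeed, $h_Z=a_Z^{-1}(Z|_{x^\perp})^{-1}$, and $(Z|_{x^\perp})^{-1}$ has positive definite real or imaginary part, so it is non-degenerate on $T_xR$.

Let $Z=Z_\epsilon$ and $\epsilon\to0^+$. Then $a_Z^{1/2}\to\bi^{-q}$ on $M$, while $(Z|_{x^\perp})^{-1}$ tends smoothly to the metric of $M$ through forms with positive imaginary part. Therefore
\[
\vol_{h_Z|_R}\to\bi^{qd+q'}\vol_R,\qquad\LK_j(h_Z|_R)\to\bi^{q(j-d)}\LK_j .
\]
It follows that $\Psi_j(R,f)=\bi^{q'}\int_Rf\LK_j\vol_R$. By (P2), the right hand side of \eqref{eq:difference} vanishes on all such $(R,f)$.

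Only the $a_r$ contribute when $q'$ is even, and only the $b_r$ when $q'$ is odd. Points give $a_0=0$. On a Lorentzian surface of Gauss curvature $K$ we get $b_0K/2\pi+b_2=0$, and a surface with non-constant $K$ gives $b_0=0$. For $1\leq r\leq n-1$ there are $r$-dimensional submanifolds $R$ with $q'$ of either parity. On them $\Lambda_r$ is $\bi^{q'}\vol_R$, and the higher $\Lambda_s$ vanish. By induction, $a_r=b_r=0$. Finally, one of $\Re\Lambda_n$ and $\Im\Lambda_n$ is zero, and open subsets of $M$ show that the coefficient of the other vanishes. Thus $\Psi_j=\Lambda_j$ on $M$.
\end{proof}

\section{Crofton and kinematic formulas for generalized pseudospheres}\label{sec:proofs}

\subsection{Passage to the limit}

We first state the result for polyhedra that may leave $M$.

\begin{Theorem}\label{thm:general}
Let $A,B\in\mathcal P(\Sp)$ be transversal to the absolute, and let $f,f'\in C^\infty(\Sp)$. In both settings of Section \ref{sec:currents}, the integrable functions $u_{\Lambda_j^{Z_\epsilon}}$ converge to a compactly supported generalized function $u$ that is independent of $P$. Its wave front set is disjoint from $-\WF(\widehat m_k)$, respectively from $-\WF(\widehat\kappa)$. With these limits as integrands, formulas \eqref{eq:crofton} and \eqref{eq:kinematic} hold with $\Psi_j$ in place of $\Lambda_j$.
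\end{Theorem}

\begin{proof}
By Lemma \ref{lem:fresnel}, Proposition \ref{prop:wf} applies to $\Phi_\epsilon=\Lambda_j^{Z_\epsilon}$. So $u_{\Phi_\epsilon}\to u$ in $\mathcal D'_{\Gamma_0}$, with supports in a fixed compact set. The measures $\widehat m_k^{Z_\epsilon}$ and $\widehat\kappa^{Z_\epsilon}$ converge in $\mathcal D'_\Gamma$ for a negative cone $\Gamma$, and $\Gamma_0\cap-\Gamma=\emptyset$. Hence the left hand sides in Proposition \ref{prop:complex}, taken at $Z=Z_\epsilon$, converge to the pairings of the limits. On the right hand sides $\sigma_{Z_\epsilon}\to\sigma$, and the curvature measures converge by Proposition \ref{prop:wf} i).
\end{proof}

\begin{proof}[Proof of the main theorem and of Theorem \ref{thm:kinematic}]
LC-transversal polyhedra in $M$ are transversal to the absolute, so Theorem \ref{thm:general} applies. By Proposition \ref{prop:identification}, its right hand sides are those of \eqref{eq:crofton} and \eqref{eq:kinematic}. By Lemma \ref{lem:generic}, the intersection $A\cap B'$ is LC-transversal on an open set of parameters of full measure, and on that set $u$ is the pointwise limit of the $u_{\Phi_\epsilon}$. By Proposition \ref{prop:identification} again, this limit is $\Lambda_j(A\cap E,f)$, respectively $\Lambda_j(A\cap gB,f\cdot(f'\circ g^{-1}))$.
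\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
Take $j=0$ and $f=1$. By Proposition \ref{prop:complex}, $u_{\Phi_\epsilon}(E)=\chi(A\cap E)$ for all $\epsilon$, so $u$ is this integrable function. It is real, and hence its wave front set is symmetric.
\end{proof}

\subsection{A polyhedron that is not LC-transversal}\label{sec:example}

The following example is a variant of the double cone of Alesker and Faifman \cite{alesker_faifman}. In $\R^{2,1}$ consider the frusta
\[
A_c=\Big\{\sqrt{x_1^2+x_2^2}\leq cx_3,\ 1\leq x_3\leq2\Big\},\qquad c>0.
\]
They form a smooth family of convex manifolds with corners, and $A_c$ is LC-transversal exactly when $c\neq1$. The width of $A_c$ in the direction $\xi\in S^2$ is
\[
w_c(\xi)=3c\sqrt{1-\xi_3^2}+\max\Big(c\sqrt{1-\xi_3^2},\,|\xi_3|\Big).
\]
Put $t=C(\xi)=1-2\xi_3^2$, and let $P$ be the standard form. Up to a non-zero constant,
\[
\int\chi(A_c\cap E)\,d\widehat m_1^{Z_\epsilon}(E)=\int_{S^2}\frac{w_c(\xi)}{(t-\bi\epsilon)^2}\,d\xi .
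\]
For $c$ near $1$, the push-forward of $w_c\,d\xi$ to the $t$-axis has, near $t=0$, a density of the form $v_c(t)|t-t_c|$ plus a smooth function. Here $t_c=(1-c^2)/(1+c^2)$, the function $v_c$ is smooth in $(c,t)$, and $v_1(0)\neq0$. Two integrations by parts show that the last integral equals
\[
-2v_c(t_c)\log(t_c-\bi\epsilon)+O(1),
\]
uniformly in $c$ and $\epsilon$. For $c=1$ the regularized Crofton integrals therefore diverge. For $c\neq1$, Corollary \ref{cor:euler} shows that $|\mu_1(A_c)|\to\infty$ as $c\to1$. So neither side of the Crofton formula extends continuously to all differentiable polyhedra.

\begin{thebibliography}{99}

\bibitem{alesker_bernig}
S.~Alesker and A.~Bernig.
The product on smooth and generalized valuations.
\emph{Amer. J. Math.} 134 (2012), 507--560.

\bibitem{alesker_faifman}
S.~Alesker and D.~Faifman.
Convex valuations invariant under the Lorentz group.
\emph{J. Differential Geom.} 98 (2014), 183--236.

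\bibitem{alw}
D.~Amelunxen, M.~Lotz and J.~Walvin.
Effective condition number bounds for convex regularization.
arXiv:1707.01775.

\bibitem{bernig_faifman}
A.~Bernig and D.~Faifman.
Valuation theory of indefinite orthogonal groups.
\emph{J. Funct. Anal.} 273 (2017), 2167--2247.

\bibitem{bfs1}
A.~Bernig, D.~Faifman and G.~Solanes.
Curvature measures of pseudo-Riemannian manifolds.
\emph{J. Reine Angew. Math.} 788 (2022), 77--127. arXiv:1910.09635.

\bibitem{bfs2}
A.~Bernig, D.~Faifman and G.~Solanes.
Uniqueness of curvature measures in pseudo-Riemannian geometry.
\emph{J. Geom. Anal.} 31 (2021), 11819--11848.

\bibitem{bfs3}
A.~Bernig, D.~Faifman and G.~Solanes.
Crofton formulas in pseudo-Riemannian space forms.
arXiv:2105.07665.

\bibitem{birman}
G.~S. Birman.
Crofton's and Poincar\'e's formulas in the Lorentzian plane.
\emph{Geom. Dedicata} 15 (1984), 399--411.

\bibitem{cho_kim}
Y.~Cho and H.~Kim.
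The analytic continuation of hyperbolic space.
arXiv:math/0612372.

\bibitem{faifman}
D.~Faifman.
Crofton formulas and indefinite signature.
\emph{Geom. Funct. Anal.} 27 (2017), 489--540.

\bibitem{fu90}
J.~H.~G. Fu.
Kinematic formulas in integral geometry.
\emph{Indiana Univ. Math. J.} 39 (1990), 1115--1154.

\bibitem{fu_wannerer}
J.~H.~G. Fu and T.~Wannerer.
Riemannian curvature measures.
\emph{Geom. Funct. Anal.} 29 (2019), 343--381.

\bibitem{hoermander}
L.~H\"ormander.
\emph{The analysis of linear partial differential operators I}.
Second edition, Springer, 1990.

\bibitem{schneider}
R.~Schneider.
\emph{Convex bodies: the Brunn--Minkowski theory}.
Expanded edition, Cambridge University Press, 2014.

\bibitem{solanes_teufel}
G.~Solanes and E.~Teufel.
Integral geometry in constant curvature Lorentz spaces.
\emph{Manuscripta Math.} 118 (2005), 411--423.

\bibitem{zhang}
L.~Zhang.
A volume correspondence between anti-de Sitter space and its boundary.
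arXiv:2301.09034.

\end{thebibliography}

\end{document}
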